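# A leading-coefficient proof of Terilla's smoothness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terilla proved that the quantum master equation of a differential BV algebra has a versal solution if and only if the $\hbar$-adic spectral sequence degenerates at $E_1$. We give a short proof from the definitions. We write down a candidate solution whose error has all its coefficients in a complement of $\operatorname{im}Q$. Degeneration forces the leading coefficient of the error into $\operatorname{im}Q$, so the error is zero. The same argument gives a finite-order version of the theorem.

## 1. The theorem

Let $k$ be a field of characteristic zero. A *differential BV algebra* is a unital graded commutative $k$-algebra $V$ with two odd, anticommuting, square-zero operators $Q$ and $\Delta$. The operator $Q$ is a derivation, and the bracket
$$[a,b]=\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\,\Delta b$$
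is a derivation in $b$. Put $K=Q+\hbar\Delta$. Then
$$K(ab)=(Ka)b+(-1)^{|a|}a\,Kb+\hbar[a,b].\tag{1}$$

**Versal solutions.** Let $H=H(V,Q)$, and write $\overline c\in H$ for the class of a $Q$-cocycle $c$. Choose cocycles $v_i$ representing a homogeneous basis of $H$, with dual graded commuting variables $t^i$. We do not assume that $H$ is finite-dimensional.

We work in the algebra of formal sums $\sum_\mu a_\mu\,\mu$, where $\mu$ runs over the monomials in the $t^i$ and $a_\mu\in V((\hbar))$. Products follow the Koszul sign rule. Linear operators on $V$ act coefficientwise, and the bracket is defined by the same formula as above. Thus (1) and the derivation property continue to hold.

A *versal series* is an even series
$$\Gamma=\sum\gamma_it^i+\sum\gamma_{ij}t^it^j+\cdots$$
with coefficients in $V[[\hbar]]$, such that $\gamma_i|_{\hbar=0}$ represents $\overline{v_i}$. It is a *versal solution* if its error
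$$F=K\Gamma+\tfrac12[\Gamma,\Gamma]$$
vanishes. By definition, $L_\hbar=(V[[\hbar]],K,[\,,\,])$ is *smooth formal as a quantum dgLa* if a versal solution exists.

The grading may be by $\mathbb Z/2$ or by $\mathbb Z$. In the second case we set $|\hbar|=|Q|-|\Delta|$ and $|t^i|=|\hbar|-|v_i|$, and require $\Gamma/\hbar$ to have degree zero. All equations below are then homogeneous.

**The spectral sequence.** Filter the complex $(V[[\hbar]],K)$ by the subcomplexes $\hbar^pV[[\hbar]]$. Then $E_1^p=H$ for all $p\ge0$, and each differential $d_r$ is by definition induced by $K$ [Wei, §5.4]. So if $r\geq1$ and $d_1=\dots=d_{r-1}=0$, then $E_r=E_1$, and in every column $d_r\colon H\to H$ is given by the rule
$$y\in V[[\hbar]],\quad Ky=\hbar^rc+O(\hbar^{r+1})\qquad\Longrightarrow\qquad d_r\bigl(\overline{y|_{\hbar=0}}\bigr)=\overline c.\tag{2}$$
*Degeneration at $E_1$* means that $d_r=0$ for all $r\ge1$.

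**Theorem 1** (Terilla [T, Theorem 2]). *$L_\hbar$ is smooth formal as a quantum dgLa if and only if the spectral sequence degenerates at $E_1$.*

## 2. Earlier proofs and what is new

The proofs known to me are of two kinds.

**Proofs by obstruction theory.** Terilla's proof [T] has three stages.

1. Degeneration is converted into a chain map $\beta\colon(V,Q)\to(V[[\hbar]],K)$ that splits the reduction $\alpha$ modulo $\hbar$. This solves the equation to first order in $t$.
2. In an induction on the order $n$ in $t$, the identity for $Ke^{\Gamma/\hbar}$ shows that $\hbar^{n-1}$ times the obstruction is $K$-exact.
3. An inner induction with the operator $(1-\beta\alpha)/\hbar$ removes the factors of $\hbar$.

This is also the argument invoked in Wen's 2026 paper [Wen, §4]. Chan, Leung and Ma [CLM] lift solutions order by order in a more general setting, assuming that $H(V[[\hbar]],K)$ is free over $k[[\hbar]]$; see also Felten [F]. Freeness makes stage 3 immediate. To obtain Theorem 1 this way, one must first deduce freeness, or at least torsion-freeness, from the vanishing of the $d_r$.

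**Proofs by homotopical algebra.** These show that the dg Lie algebra is homotopy abelian. Katzarkov, Kontsevich and Pantev [KKP, Theorem 4.14] and Braun and Lazarev [BL, §3] use an exponential $L_\infty$-isomorphism over $k((\hbar))$ together with minimal models. A variant is given by de Thanhoffer de Völcsey and Van den Bergh [TV, Appendix A]. Iacono [I] uses Cartan homotopies, and Bandiera [B] uses higher derived brackets.

**What is new.** The proof below never solves an equation $Ky=x$ in $V[[\hbar]]$. We invert only $Q$, and treat $\hbar\Delta$ and the bracket together as the perturbation. The resulting series is defined whether or not the spectral sequence degenerates, and it visibly has no poles in $\hbar$. To show that it is a solution, it suffices to check that a single element of $V$ is $Q$-exact. That check is the condition $d_r=0$ itself.

As a result, stages 1 and 3 disappear, and no freeness or torsion-freeness lemma replaces them. The first order in $t$ needs no separate treatment. The proof uses no $L_\infty$ theory and does not invoke the Jacobi identity.

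Two ingredients are old. The recursion (4) has the form of Kuranishi's [Ku]. The exponential identity (3) is classical, and applying it to the lowest-order error in $t$ is Terilla's idea. We prove the identity in full.

## 3. Proof of Theorem 1

**The exponential identity.** Let $\Gamma$ be a versal series with error $F$. Since $[\Gamma,\Gamma^m]=m\Gamma^{m-1}[\Gamma,\Gamma]$, applying (1) to $\Gamma\cdot\Gamma^m$ gives, by induction on $m\ge1$,
$$K(\Gamma^m)=m\,\Gamma^{m-1}K\Gamma+\hbar\tbinom m2\,\Gamma^{m-2}[\Gamma,\Gamma].$$
Multiply by $\hbar^{1-m}/m!$ and sum over $m\geq1$. Each monomial in $t$ receives finitely many contributions, and we obtain
$$K\bigl(\hbar(e^{\Gamma/\hbar}-1)\bigr)=e^{\Gamma/\hbar}F.\tag{3}$$

**The candidate.** Choose a linear map $h\colon V\to V$ of degree $-|Q|$ such that $Qh$ is a projection onto $\operatorname{im}Q$. Define $\Gamma$ by
$$\boxed{\ \Gamma=\sum_i v_it^i-h\Bigl(\hbar\Delta\Gamma+\tfrac12[\Gamma,\Gamma]\Bigr),\qquad \Gamma|_{t=0}=0.\ }\tag{4}$$
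This expresses each coefficient of $\Gamma$ through finitely many coefficients of lower total order in $(\hbar,t)$, so it defines a versal series. Applying $Q$ to (4) gives
$$F=(1-Qh)\Bigl(\hbar\Delta\Gamma+\tfrac12[\Gamma,\Gamma]\Bigr).$$
The image of $1-Qh$ is a complement of $\operatorname{im}Q$. Hence
$$\textit{if $c\,\hbar^j\mu$ is a nonzero term of $F$, with $c\in V$, then $c\notin\operatorname{im}Q$.}\tag{5}$$

**Degeneration implies $F=0$.** Suppose that all $d_r$ vanish but $F\ne0$. Let $\mu$ be a shortest monomial in $t$ occurring in $F$, and write its coefficient as
$$F_\mu=\hbar^jc+O(\hbar^{j+1}),\qquad c\ne0.$$
Since $e^{\Gamma/\hbar}=1+O(t)$, the coefficient of $\mu$ in $e^{\Gamma/\hbar}F$ is also $F_\mu$. So (3) gives $F_\mu=Ky$ for some $y\in V((\hbar))$. Choose $N\ge1$ with $\hbar^Ny\in V[[\hbar]]$. Rule (2), applied to $\hbar^Ny$, gives $\overline c\in\operatorname{im}d_{N+j}=0$. This contradicts (5). Therefore $\Gamma$ is a versal solution.

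**The converse.** Given any versal solution, the part of the equation $F=0$ that is linear in $t$ says that $K\gamma_i=0$. If $d_1=\dots=d_{r-1}=0$, then (2) with $y=\gamma_i$ and $c=0$ gives $d_r\overline{v_i}=0$ for all $i$. By induction, every $d_r$ vanishes. $\blacksquare$

**Remark.** In [T], degeneration is also expressed by saying that a basis of $H$ extends to $K$-cocycles in $V[[\hbar]]$. This equivalence is a by-product of the proof. The last paragraph shows that such extensions force all $d_r$ to vanish. If all $d_r$ vanish, the linear terms $\gamma_i=(1+\hbar h\Delta)^{-1}v_i$ of (4) are such extensions. So the theorem is proved under either reading of the hypothesis.

## 4. A finite-order version

This section is not needed for Theorem 1. It records which differential the argument uses at each order. If $\mu$ is a monomial of length $n$ in the $t^i$, say that $\hbar^j\mu$ has *length* $n$ and *weight* $j+n$.

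**Theorem 2.** *For each $r\geq1$ the following are equivalent.*

- (a) *$d_1=\dots=d_r=0$.*
- (b) *The error of the series (4) has no terms of weight $\le r+1$.*
- (c) *The error of some versal series has no terms of weight $\le r+1$.*

*In particular, setting $\hbar=0$, condition (a) gives a versal solution of the classical equation $Q\Gamma+\frac12[\Gamma,\Gamma]=0$ modulo terms of order at least $r+2$ in $t$.*

*Proof.* Clearly (b) implies (c). If (c) holds, then $K\gamma_i=O(\hbar^{r+1})$. Rule (2) then gives $d_s\overline{v_i}=0$ successively for $s=1,\dots,r$, which is (a).

Assume (a), let $\Gamma$ be the series (4), and suppose that $F\neq0$. Choose a nonzero term $c\,\hbar^j\mu$ of $F$ whose pair $(w,n)=(\text{weight},\text{length})$ is lexicographically least. We have $w\ge2$ because $Qv_i=0$.

Every term of $e^{\Gamma/\hbar}-1$ has weight at least $0$ and length at least $1$. So every term of $(e^{\Gamma/\hbar}-1)F$ has a pair greater than $(w,n)$. The coefficient of $\mu$ in (3) therefore reads
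$$Ky=\hbar^jc+O(\hbar^{j+1}),$$
where $y$ is the coefficient of $\mu$ in $\hbar(e^{\Gamma/\hbar}-1)$. All terms of this last series have weight at least $1$. Hence $\hbar^{n-1}y\in V[[\hbar]]$, and
$$K(\hbar^{n-1}y)=\hbar^{w-1}c+O(\hbar^w).$$
If $w\le r+1$, then (2) and (a) give $\overline c\in\operatorname{im}d_{w-1}=0$, contradicting (5). So $w\ge r+2$, which is (b). $\blacksquare$

For related refinements on compact complex manifolds, in terms of the Frölicher spectral sequence, see Wan and Xia [WX].

## References

- [B] R. Bandiera, *Nonabelian higher derived brackets*, arXiv:1304.4097.
- [BL] C. Braun and A. Lazarev, *Homotopy BV algebras in Poisson geometry*, arXiv:1304.6373.
- [CLM] K. Chan, N. C. Leung and Z. N. Ma, *Geometry of the Maurer–Cartan equation near degenerate Calabi–Yau varieties*, arXiv:1902.11174.
- [F] S. Felten, *Global logarithmic deformation theory*, arXiv:2310.07949.
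- [I] D. Iacono, *Deformations and obstructions of pairs $(X,D)$*, arXiv:1302.1149; and *On the abstract Bogomolov–Tian–Todorov theorem*, Rend. Mat. Appl. (7) 38 (2017), 175–198.
- [KKP] L. Katzarkov, M. Kontsevich and T. Pantev, *Hodge theoretic aspects of mirror symmetry*, arXiv:0806.0107.
- [Ku] M. Kuranishi, *On the locally complete families of complex analytic structures*, Ann. of Math. 75 (1962), 536–577.
- [T] J. Terilla, *Smoothness theorem for differential BV algebras*, J. Topol. 1 (2008), 693–702.
- [TV] L. de Thanhoffer de Völcsey and M. Van den Bergh, *Calabi–Yau deformations and negative cyclic homology*, arXiv:1201.1520.
- [Wei] C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
- [Wen] H. Wen, *Commutative $BV_\infty$ algebras, their morphisms and $\frac{\infty}{2}$-variation of Hodge structures*, arXiv:2603.02953.
- [WX] X. Wan and W. Xia, *Obstructions of deforming complex structures and cohomology contractions*, arXiv:2512.02446.
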